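# A short algebraic proof of Rogov's vanishing theorem for nilpotent quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogov proved that the integral cohomology of the torsion-free nilpotent quotients of π₁(X), for X a normal complex variety, vanishes on X above an explicit degree. His proof uses higher Albanese maps, their o-minimal definability, and the theory of q-complete spaces. We give a proof that uses none of these. We construct one variety Z, affine over an abelian variety, with the same torsion-free nilpotent quotients as X, and apply the Andreotti–Frankel theorem. The resulting bound is independent of the nilpotency class and holds for all local coefficients.

## 1. Introduction

Varieties are complex, separated and irreducible, but need not be quasi-projective. Coefficients are rational unless indicated. For a variety $X$, let $\Gamma^s(X)$ be the largest torsion-free nilpotent quotient of $\pi_1(X)$ of class at most $s$. Let $\mathfrak g^s(X)$ be its rational Malcev Lie algebra, and $r_s(X)=\dim\mathfrak g^s(X)$ its Hirsch length. The classifying map $X\to K(\Gamma^s(X),1)$ induces
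$$\alpha^k\colon H^k(\Gamma^s(X),\mathbb Z)\longrightarrow H^k(X,\mathbb Z).$$

**Theorem 1** (Rogov [R2]). *Let $X$ be a normal variety and $s\ge1$.*

1. *$\alpha^k=0$ for $k>\dim F^{-1}\mathfrak g^s(X)$, where $F$ is the Morgan–Hain Hodge filtration.*
2. *Either $\Gamma^s(X)$ has class at most two, or there is a $k$ with $\alpha^k=0$ and $H^k(\Gamma^s(X),\mathbb Z)\ne0$.*

We index $F$ in the standard decreasing way. The step $F^{-1}\supseteq F^0$ is written $F^1$ in [R2], where the horizontal tangent space appears as $F^1/F^0$.

### Previous work

The only earlier proof I know is that of [R2]. It studies the closure of the image of the transcendental Hain–Zucker map $X\to\mathrm{Alb}^s(X)$, in three steps:

- The closure is analytic, by the o-minimal definability of this map [R1, Theorem A] and the definable Remmert–Stein theorem.
- Its dimension is bounded by Griffiths transversality for a variation of mixed Hodge structure.
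- Its homotopy dimension is bounded by theorems of Takeuchi and Hamm on $q$-complete spaces.

Part 2 is then deduced using [R1, Theorem B]. A footnote in [R2] observes that Hodge types could be used for this last deduction instead.

### What is new

Let $a\colon X\to A$ be the map to the abelian part of the quasi-Albanese variety of $X$, recalled in Lemma 3. Put
$$K=\ker\big(a^*\colon \mathrm{NS}(A)_{\mathbb Q}\to H^2(X)\big),\qquad m=b_1(X)+\dim K .$$

**Theorem 2.** *Every normal variety $X$ has a morphism $f\colon X\to Z$ to a normal variety such that:*

- *(a) $Z$ has the homotopy type of a CW complex of dimension at most $m$;*
- *(b) $f_*\colon\Gamma^s(X)\to\Gamma^s(Z)$ is an isomorphism for every $s$.*

*Moreover, (c) $m\le\dim F^{-1}\mathfrak g^2(X)$.*

Theorem 1 follows at once (§5). The proof of Theorem 2 uses no result of [R1] or [R2], and none of the three steps above. Apart from standard algebraic geometry and topology, it needs only the mixed Hodge theory of Deligne, Morgan and Hain, on which the statement of Theorem 1 already rests.

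The idea of comparing $X$ with its Albanese image by Stallings' method [St] is due to Campana [C] in the compact case. Aguilar Aguilar and Campana [AC] proved (b) when the quasi-Albanese map is *proper*, with $Z$ its Stein factorization. They also showed that the Albanese image does not suffice without properness.

Our observation is that $K$ is the only obstruction, and that passing to a torus bundle removes it. Torus bundles over abelian varieties occur as second Albanese manifolds, under extra hypotheses on $X$, in [R1, Theorem B] and [JL].

## 2. Classical facts

Let $V$ be a normal variety.

**(F1) Mixed Hodge theory** [D2, D3]. The cohomology of a variety has a functorial mixed Hodge structure, compatible with cup products. The functors $W_j$ and $F^j$ are exact. On a smooth variety, a holomorphic form with logarithmic poles at infinity is closed, and it is zero if its cohomology class is zero. Polarizable pure rational Hodge structures are semisimple.

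**(F2) Nilpotent groups** [N, St, Su]. By Malcev, $\Gamma^s(V)$ is the fundamental group of a closed orientable aspherical manifold of dimension $r_s(V)$. By Nomizu, its rational cohomology ring is $H^*(\mathfrak g^s(V))$. So the classifying map gives
$$\lambda^s_V\colon H^2(\mathfrak g^s(V))\to H^2(V).$$
The five-term exact sequence of $\pi_1(V)\to\Gamma^s(V)$ gives
$$\ker\lambda_V^s\;\cong\;\ker\big(\mathfrak g^{s+1}(V)\to\mathfrak g^s(V)\big)^* . \tag{1}$$
For $s=1$, the map $\lambda^1_V$ is the cup product $\Lambda^2H^1(V)\to H^2(V)$, and (1) is dual to the Lie bracket.

**(F3) The Morgan–Hain structure** [M, Ha]. Each $\mathfrak g^s(V)$ has a mixed Hodge structure. The bracket, the projections $\mathfrak g^{s+1}(V)\to\mathfrak g^s(V)$, the identification $\mathfrak g^1(V)=H_1(V)$ and the maps $\lambda^s_V$ are morphisms of mixed Hodge structures. For the last two assertions in the normal case, see [ADH, §4].

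**(F4) Andreotti–Frankel** (singular case: [Ka, Hm]). An affine variety of dimension $d$ has the homotopy type of a CW complex of dimension at most $d$.

**(F5)** A dominant morphism of normal varieties with connected general fibre is surjective on $\pi_1$. Indeed, it is a topological fibre bundle over a dense Zariski open subset of the target, and the fundamental group of that subset surjects onto that of the target [Ko, 2.10].

## 3. Two lemmas

The first lemma records two basic properties of the Albanese map of a normal variety. For (i), compare the appendix of [AC].

**Lemma 3.** *Let $X$ be a normal variety.*

- *(i) There is a morphism $X\to S$ to a semi-abelian variety inducing an isomorphism on $H^1$.*
- *(ii) Let $A$ be the maximal abelian quotient variety of $S$, and $a\colon X\to A$ the induced map. If a line bundle $L$ on $X$ has $c_1(L)=0$ in $H^2(X)$, then a positive power of $L$ lies in $a^*\mathrm{Pic}^0(A)$.*

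*Proof.* Choose a proper birational morphism $\nu\colon U\to X$ with $U$ open in a smooth projective variety $Y$. By normality, $\nu_*\mathcal O_U=\mathcal O_X$ and the fibres $\Phi$ of $\nu$ are connected. For any abelian group $R$, the Leray sequence gives
$$H^1(X,R)=\{\xi\in H^1(U,R):\ \xi|_\Phi=0\text{ for every fibre }\Phi\}. \tag{2}$$

(i) The quasi-Albanese map of $U$ is an isomorphism on $H^1$ [I]. The mixed Hodge substructure $H^1(X)\subseteq H^1(U)$ defines a semi-abelian quotient $S$ of its target [D3, 10.1.3].

Each map $\Phi\to S$ is zero on $H^1$, so it lifts to the universal cover of $S$, which is a vector space. Since $\Phi$ is compact and connected, the map is constant. Hence $U\to S$ descends to $X$.

(ii) The map $a\nu$ extends to $Y\to A$, because $Y$ is smooth. Inside $H^1(U)$ we have
$$H^1(A)=W_1H^1(X)=H^1(X)\cap H^1(Y). \tag{3}$$

The kernel of $H^2(Y)\to H^2(U)$ is spanned by the classes of boundary divisors. So, after replacing $L$ by a power, $\nu^*L$ extends to some
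$$M\in\mathrm{Pic}^0(Y)=H^1(Y,\mathbb R)/H^1(Y,\mathbb Z).$$
Thus $M$ is the unitary flat bundle with monodromy $e^{2\pi i\xi}$, for some $\xi\in H^1(Y,\mathbb R)$.

On a fibre $\Phi$, the bundle $M$ has a nowhere vanishing holomorphic section. Its norm attains a maximum, so the section is flat by the maximum principle. Hence $\xi|_\Phi$ is integral.

Now take $R=\mathbb R/\mathbb Q$. This is a $\mathbb Q$-vector space, so $H^1(-,R)=H^1(-)\otimes R$. By (2) and (3), the image of $\xi$ in $H^1(U,R)$ lies in $H^1(A)\otimes R$. That is,
$$\xi\in H^1(A,\mathbb R)+H^1(Y,\mathbb Q).$$
So a positive power of $M$ comes from $\mathrm{Pic}^0(A)$. Restrict to $U$ and apply $\nu_*$. ∎

The second lemma extends a statement proved in [AC] for resolutions and for weights 3 and 4.

**Lemma 4.** *If $f\colon X\to Z$ is a dominant morphism of varieties, then $f^*$ is injective on $F^2H^2(Z,\mathbb C)$.*

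*Proof.* Extend a resolution $Z_0\to Z$ to a proper hypercovering $Z_\bullet\to Z$ by smooth varieties, with a normal crossing compactification $(\overline Z_\bullet,D_\bullet)$. By definition [D3, §§8.1–8.2], a class $u\in F^2H^2(Z,\mathbb C)$ is the image of an element
$$\omega\in\mathbb H^2\big(\overline Z_\bullet,\Omega^{\ge2}(\log D_\bullet)\big)\subseteq H^0\big(\overline Z_0,\Omega^2(\log D_0)\big).$$
The inclusion holds because the complex starts in degree 2.

On a smooth dense open subset $X^\circ\subseteq X$, the map $f$ lifts to a dominant morphism $X^\circ\to Z_0$. The pull-back of $\omega$ is a logarithmic form representing $f^*u|_{X^\circ}$. If $f^*u=0$, this form vanishes by (F1). A dominant morphism is generically submersive, so $\omega=0$, and hence $u=0$. ∎

## 4. Proof of Theorem 2

### Construction of Z

Choose line bundles $L_1,\dots,L_\kappa$ on $A$ whose classes form a basis of $K$. By Lemma 3(ii), after taking powers and twisting by elements of $\mathrm{Pic}^0(A)$, every $a^*L_i$ is trivial. Write $L_i^\times$ for the complement of the zero section. Trivializations of the $a^*L_i$ lift $X\to S$ to a morphism
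$$X\longrightarrow B:=S\times_AL_1^\times\times_A\cdots\times_AL_\kappa^\times .$$

Let $Z$ be the normalization of the closure of the image of $X$, taken in the algebraic closure of its function field inside $\mathbb C(X)$. Since $X$ is normal, we obtain morphisms
$$X\xrightarrow{\ f\ }Z\longrightarrow B\longrightarrow S\longrightarrow A .$$
Here $f$ is dominant with irreducible general fibre, and $Z\to B$ is finite. Let $h\colon Z\to A$ be the composite. It has two properties:

- $h$ is an affine morphism, because $B\to A$ is a torus bundle;
- $h^*K=0$, because each $L_i$ is tautologically trivial on $B$.

### Proof of (a)

Let $n=\dim A$. Since $b_1(X)=b_1(S)=\dim S+n$, we have
$$\dim Z+n\le\dim B+n=m.$$

We use Jouanolou's device [J]. The variety
$$J=\Big\{([x],[y])\in\mathbb P^n\times\mathbb P^n:\ \sum x_iy_i\ne0\Big\}$$
is affine, and its first projection is a fibre bundle with fibre $\mathbb C^n$. Choose a finite morphism $A\to\mathbb P^n$ and put $Z'=Z\times_{\mathbb P^n}J$.

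Then $Z'\to Z$ is a fibre bundle with fibre $\mathbb C^n$, hence a homotopy equivalence. The morphism $Z'\to J$ is affine, so $Z'$ is an affine variety of dimension $\dim Z+n\le m$. Now apply (F4).

### Proof of (b)

By (F5), $f$ is surjective on $\pi_1$, so $f^*\colon H^1(Z)\to H^1(X)$ is injective. The isomorphism $H^1(S)\to H^1(X)$ factors through it. Therefore
$$H^1(S)\cong H^1(Z)\cong H^1(X). \tag{4}$$

**Claim.** *For every $s$, the map $f^*$ is injective on $I=\operatorname{im}\lambda^s_Z\subseteq H^2(Z)$.*

Put $\mathfrak g=\mathfrak g^s(Z)$. By (4), its abelianization has weights $\le-1$. Hence $\mathfrak g$ has weights $\le-1$, and $[\mathfrak g,\mathfrak g]$ has weights $\le-2$. Dually, $\mathfrak g^*$ has weights $\ge1$, and
$$W_1\mathfrak g^*=W_1H^1(Z)=h^*H^1(A).$$
So $W_2\Lambda^2\mathfrak g^*=\Lambda^2h^*H^1(A)$. Since $H^2(\mathfrak g)$ is a subquotient of $\Lambda^2\mathfrak g^*$ and $W_2$ is exact, (F3) gives
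$$W_2I=h^*H^2(A). \tag{5}$$

Now consider the mixed Hodge structure $E=I\cap\ker f^*$. By Lemma 4, $F^2E=0$. By Hodge symmetry, all Hodge types $(p,q)$ of $E$ satisfy $p,q\le1$. Hence $E=W_2E$, and (5) gives $E\subseteq h^*H^2(A)$. In particular $E$ is pure of weight 2, and so of type $(1,1)$.

By semisimplicity, the surjection of Hodge structures $H^2(A)\to h^*H^2(A)$ splits. So each $e\in E$ equals $h^*c$ for a rational $(1,1)$-class $c$ on $A$. By the Lefschetz $(1,1)$ theorem, $c\in\mathrm{NS}(A)_{\mathbb Q}$. Since $a^*c=f^*e=0$, we have $c\in K$. Thus $e\in h^*K=0$, which proves the Claim.

We now prove (b) by induction on $s$. The map $\Gamma^s(X)\to\Gamma^s(Z)$ is a surjection of finitely generated torsion-free nilpotent groups. It is therefore an isomorphism as soon as $r_s(X)=r_s(Z)$. For $s=1$ this follows from (4).

If the map is an isomorphism for some $s$, then $\lambda^s_X=f^*\circ\lambda^s_Z$ under this identification. By the Claim, $\ker\lambda^s_X=\ker\lambda^s_Z$. By (1), $r_{s+1}(X)=r_{s+1}(Z)$, which completes the induction.

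### Proof of (c)

Let $\mathfrak z=\ker(\mathfrak g^2(X)\to H_1(X))$. By (1) and (F3), $\mathfrak z^*$ is the kernel of the cup product $\Lambda^2H^1(X)\to H^2(X)$, as a mixed Hodge structure. This kernel contains
$$K\subseteq H^2(A)=\Lambda^2H^1(A)\subseteq\Lambda^2H^1(X),$$
and $K$ has type $(1,1)$. Hence $\dim F^{-1}\mathfrak z\ge\dim K$.

Also $F^{-1}H_1(X)=H_1(X,\mathbb C)$, since $H_1(X)\cong H_1(S)$ has only the types $(-1,0)$, $(0,-1)$ and $(-1,-1)$. Exactness of $F^{-1}$ gives
$$\dim F^{-1}\mathfrak g^2(X)\ge b_1(X)+\dim K=m. \qquad ∎$$

## 5. Proof of Theorem 1

By Theorem 2(b), the classifying map $X\to K(\Gamma^s(X),1)$ factors through $Z$ up to homotopy. Theorem 2(a) then gives the following.

**Corollary 5.** *For every $s\ge1$, every $\Gamma^s(X)$-module $R$ and every $k>m$, the map $H^k(\Gamma^s(X),R)\to H^k(X,R)$ is zero.*

*Proof of Theorem 1.* For $s\ge2$, the surjection $\mathfrak g^s(X)\to\mathfrak g^2(X)$ and Theorem 2(c) give $m\le\dim F^{-1}\mathfrak g^s(X)$. So part 1 follows from Corollary 5 with $R=\mathbb Z$. For $s=1$ we have $\Gamma^1(X)=\mathbb Z^{b_1}$ and $\dim F^{-1}\mathfrak g^1(X)=b_1$, so the source of $\alpha^k$ is zero in the stated range.

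For part 2, suppose $\Gamma^s(X)$ has class greater than two. The kernel of $\Gamma^s(X)\to\Gamma^2(X)$ is then nontrivial and torsion-free. So
$$k:=r_s(X)>r_2(X)\ge m,$$
using Theorem 2(c). Thus $\alpha^k=0$ by Corollary 5, while $H^k(\Gamma^s(X),\mathbb Z)=\mathbb Z$ by (F2). ∎

**Remarks.**

1. As in [R2], if $X$ is normal and aspherical and $\pi_1(X)$ is virtually nilpotent, then $\pi_1(X)$ is virtually of class at most two. Indeed, on a finite étale cover with torsion-free nilpotent fundamental group, every $\alpha^k$ is an isomorphism for large $s$, and part 2 applies. Asphericity cannot be dropped [PR].

2. The bound $m$ is attained. Take $X=L^\times$ over an abelian variety of dimension $n$, with $c_1(L)\neq0$. Then $m=2n+1$, and $X$ is homotopy equivalent to a nilmanifold of that dimension. So $\alpha^m\ne0$ for $s\ge2$.

3. The bound $m$ can be much smaller than that of Theorem 1. For a once-punctured elliptic curve, $m=3$, whereas $\dim F^{-1}\mathfrak g^s=s+1$.
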